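\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{defns}[theorem]{Definitions}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{notn}[theorem]{Notation}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rann}{r}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{\Bbbk}
\newcommand{\oB}{\overline{B}}
\newcommand{\hV}{\widehat{V}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}
\title{Simple skew polynomial rings over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a skew polynomial ring $B[x;\sigma,\delta]$ to be simple, where $B$ is any ring, $\sigma$ is any automorphism and $\delta$ is any $\sigma$-derivation. The condition is the same in all characteristics. The criteria of Jordan and Wells for ambiskew polynomial rings, and of Bavula for diskew polynomial rings, concern a special case, and we extend them to a parameter $\rho$ that need not be a unit. Examples show that the hypotheses which remain in our two theorems cannot be omitted.
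\end{abstract}

\maketitle

\section{Introduction}
For a derivation $\delta$ of a $\Q$-algebra $B$, there are just two obstructions to the simplicity of $B[x;\delta]$: some non-zero proper ideal of $B$ may be invariant under $\delta$, or $\delta$ may be inner. See \cite[Theorem 3.2]{CF} or \cite[Proposition 2.1]{GW}. Once an automorphism $\sigma$ is introduced, the obvious analogue is false. The quantized Weyl algebra $\K[y][x;\sigma,\delta]$, in which $xy-qyx=1$ and $q\in\K^*$ is not a root of unity, has neither obstruction but is not simple. The purpose of this paper is to find the criterion that is valid for every ring $B$, every automorphism $\sigma$ and every $\sigma$-derivation $\delta$.

When $B$ is simple the answer is known: $B[x;\sigma,\delta]$ is simple exactly when $\delta$ is not \emph{quasi-algebraic}. This line of work, which goes back to Cauchon and Lemonnier, was developed for division rings by Lam, Leung, Leroy and Matczuk \cite{LLLM} and for prime rings by Leroy and Matczuk \cite{LM}. In the prime case it deals with the ideals that have zero intersection with $B$. A version for graded-simple rings has recently been given by Ait Mohamed \cite{AM}. Over a commutative domain, simplicity forces $\sigma=\id$ \cite[Theorem 4.4]{ORS}.

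The closest earlier work in which $B$ is not simple is that of Jordan and Wells \cite{JW} on ambiskew polynomial rings. There $B=A[y;\alpha]$ for an algebra $A$ over a field, and the relations are
\[ya=\alpha(a)y,\quad xa=\beta(a)x,\quad xy=\rho yx+v\qquad(a\in A),\]
where $\alpha$ and $\beta$ are commuting automorphisms, $\rho$ is a non-zero scalar and $v$ is a normal element inducing $\beta\alpha$. They prove that, in characteristic $0$, this ring is simple if and only if $A$ is $\alpha$-simple, each sum $\sum_{l=0}^{m-1}\rho^l\alpha^l(v)$ is a unit, and the ring is \emph{singular}. The last condition means that $v\neq u-\rho\alpha(u)$ for every normal element $u$ inducing $\beta\alpha$. They have a separate criterion in characteristic $p$. Bavula \cite{Bav} introduced the wider class of diskew polynomial rings, in which $\alpha$ and $\beta$ are endomorphisms and $\rho\in A$, and extended both criteria to the case where $\rho$ is a unit and $\alpha\beta$ is surjective.

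Our main result, Theorem~\ref{main}, makes no assumption on $B$, on its characteristic or on the relation between $\sigma$ and $\delta$. It says that $B[x;\sigma,\delta]$ is simple if and only if
\begin{enumerate}
\item for every non-zero ideal $L$ of $B$, the sets $\delta^n(L)$, $n\geq0$, together generate $B$ as an ideal, and
\item there is no prime ideal $Q$ of $B$ for which an identity
\[\delta^m(b)+c_{m-1}\delta^{m-1}(b)+\dots+c_1\delta(b)=\sigma^m(b)c_0-c_0b\qquad(b\in B),\]
with $m\geq1$, holds in the Martindale ring of quotients of $B/Q$.
\end{enumerate}
In (ii), $Q$ is not required to be invariant under $\sigma$ or $\delta$. This is what brings the conditions of Jordan and Wells together. Their condition on units gives (ii) at the primes that contain $y$, and singularity gives it at the others.

The theorem is proved in Section 3. We use the bimodules induced from the prime factors of $B$, which Goodearl and Letzter \cite{GL} employed to study prime ideals over Noetherian rings; see also \cite{Cim}. The main difficulty is that $B$ need not be semiprime or satisfy any chain condition. It is overcome by showing that, if (i) and (ii) hold, a non-zero proper ideal of $B[x;\sigma,\delta]$ would force the prime radical of $B$ to be nilpotent.

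In Section 4 we deduce a criterion for diskew polynomial rings, Theorem~\ref{diskew}, in which $\rho$ is arbitrary. Surjectivity of $\alpha\beta$ is not needed either, provided that $A$ is directly finite, as it is when $A$ is commutative, Noetherian or a domain. Section 5 contains examples. They show that (i) cannot be weakened to the absence of invariant ideals, that Theorem~\ref{main} is false for injective endomorphisms, and that Theorem~\ref{diskew} is false with no hypothesis at all. We do not have a criterion covering all non-surjective endomorphisms.

\section{Preliminaries}
\begin{notn}
Throughout, $B$ is a non-zero ring with identity and $\delta$ is a $\sigma$-derivation of $B$, so that $\delta(ab)=\sigma(a)\delta(b)+\delta(a)b$. In Sections 2 and 3, $\sigma$ is an automorphism. We write $S=B[x;\sigma,\delta]$, where $xb=\sigma(b)x+\delta(b)$, and put coefficients on the left. The constant term of $x^nb$ is $\delta^n(b)$. The polynomials of degree at most $n$ form a $B$-bimodule $S_n$, and $S_{-1}=0$.

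A product of subsets denotes the additive group generated by the products of their elements. For an ideal $J$ of $B$, the right annihilator of $J$ in $B$ is an ideal, denoted $\rann(J)$. The set $JS=\bigoplus_i Jx^i$ is a right ideal and a left $B$-submodule of $S$.
\end{notn}

\begin{notn}
Let $Q$ be a prime ideal of $B$ and let $\oB=B/Q$. The left Martindale ring of quotients $F$ of $\oB$ contains $\oB$ as a subring and has the following properties \cite[\S10]{Pas}.
\begin{itemize}
\item[(M1)] If $c\in F$ then $Lc\subseteq\oB$ for some non-zero ideal $L$ of $\oB$.
\item[(M2)] If $c\in F$ and $Lc=0$ for a non-zero ideal $L$ of $\oB$ then $c=0$.
\item[(M3)] Every left $\oB$-module homomorphism from a non-zero ideal of $\oB$ to $\oB$ is right multiplication by an element of $F$.
\end{itemize}
It follows that non-zero normal elements of $\oB$ are units of $F$, and that $F=\oB$ if $\oB$ is simple. We use the same symbol for an element of $B$ and its image in $F$. Let
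\[V(Q)=S/QS=\bigoplus_{i\geq0}\oB x^i\quad\text{and}\quad\hV(Q)=F\otimes_BS=\bigoplus_{i\geq0}Fx^i.\]
Then $\hV(Q)$ is an $(F,S)$-bimodule and $\oB\subseteq V(Q)\subseteq\hV(Q)$ as $B$-bimodules.
\end{notn}

\begin{defns}
We say that $\delta$ is \emph{quasi-algebraic modulo} $Q$ if there exist $m\geq1$ and $c_0,\dots,c_{m-1}\in F$ such that, in $F$,
\begin{equation}\label{qa}
\delta^m(b)+\sum_{i=1}^{m-1}c_i\delta^i(b)=\sigma^m(b)c_0-c_0b\quad\text{for all }b\in B.
\end{equation}
If this holds with $m=1$ then $\delta$ is \emph{inner modulo} $Q$. A monic element $p\in\hV(Q)$ of degree $m$ is \emph{semi-invariant} if $pb=\sigma^m(b)p$ for all $b\in B$.
\end{defns}

The next lemma adapts arguments that are familiar when $Q=0$; compare \cite{LLLM,LM}.

\begin{lemma}\label{equiv}
For a prime ideal $Q$ of $B$, the following are equivalent:
\begin{enumerate}
\item $\delta$ is quasi-algebraic modulo $Q$;
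\item $V(Q)$ has a non-zero $B$-subbimodule $U$ with $U\cap\oB=0$;
\item $\hV(Q)$ has a monic semi-invariant element of positive degree.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that \eqref{qa} holds and let $p=x^m+\sum_{i<m}c_ix^i$. The constant term of $pb$ is then $\sigma^m(b)c_0$ for all $b\in B$. If $p$ is semi-invariant, let $W=Fp$. If not, let $W$ consist of those $f\in\hV(Q)$ such that every element of $fB$ has constant term $0$. This set contains all the elements $pb-\sigma^m(b)p$. In each case $W$ is a non-zero $B$-subbimodule of $\hV(Q)$ and $W\cap F=0$. By (M1) and (M2), $W\cap V(Q)\neq0$, so (ii) holds.

Suppose that (ii) holds and let $m\geq1$ be the least degree of a non-zero element of $U$. The leading coefficients of the elements of degree $m$ in $U$ form, with $0$, a non-zero ideal $L$ of $\oB$. For $a\in L$ there is a unique element $u(a)\in U$ of the form $ax^m+\text{(lower terms)}$. By uniqueness, $u(ba)=bu(a)$ and $u(a)b=u(a\sigma^m(b))$. Applying (M3) to each coefficient gives a monic $p\in\hV(Q)$ of degree $m$ with $u(a)=ap$ for all $a\in L$. Then $L(pb-\sigma^m(b)p)=0$, and $p$ is semi-invariant by (M2).

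Finally, (iii) implies (i) on comparing the constant terms of $pb$ and $\sigma^m(b)p$.
\end{proof}

\section{Simplicity of $B[x;\sigma,\delta]$}
In this section we consider the following two conditions.
\begin{itemize}
\item[(S1)] $\sum_{n\geq0}B\delta^n(L)B=B$ for every non-zero ideal $L$ of $B$.
\item[(S2)] $\delta$ is not quasi-algebraic modulo any prime ideal of $B$.
\end{itemize}
The first two lemmas show that they are necessary for simplicity.

\begin{lemma}\label{nec1}
If $S$ is simple then \textup{(S1)} holds.
\end{lemma}
\begin{proof}
Let $L$ be a non-zero ideal of $B$. Then $1\in SLS=\sum_{n,j\geq0}Bx^nLx^j$. Taking constant terms gives $1\in\sum_nB\delta^n(L)$.
\end{proof}

\begin{lemma}\label{nec2}
If $S$ is simple then \textup{(S2)} holds.
\end{lemma}
\begin{proof}
Suppose that $\delta$ is quasi-algebraic modulo $Q$, and let $p\in\hV(Q)$ be monic and semi-invariant of degree $m\geq1$. Then $FpS=\sum_jFpx^j$, so the $(F,S)$-bimodule $\hV(Q)/FpS$ is free over $F$ on the images of $1,x,\dots,x^{m-1}$. The right action gives a unital homomorphism $\phi:S\to E:=M_m(F)$. Index rows and columns from $0$. For $b\in B$, the matrix $\phi(b)$ is lower triangular with $(i,i)$-entry $\sigma^i(b)$. It suffices to show that $\ker\phi\neq0$.

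Regard $E$ as a $B$-bimodule through $\phi$. List the matrix positions $(i,j)$ so that $i-j$ is non-increasing, and let $E_t$ consist of the matrices supported on the first $t$ positions. Then $0=E_0\subset\dots\subset E_{m^2}=E$ are subbimodules. If $(i,j)$ is the $t$th position then $E_t/E_{t-1}$ is $F$, with $B$ acting through $\sigma^i$ on the left and $\sigma^j$ on the right. Let $W_n=\phi(S_n)$ and let $W_{n,t}$ be the image of $W_n\cap E_t$ in $E_t/E_{t-1}$. For each $t$ these bimodules increase with $n$. We can therefore fix $n\geq1$ such that, for every $t$,
\begin{equation}\label{stable}
W_{n,t}\neq0\ \Longrightarrow\ W_{n-1,t}\neq0.
\end{equation}

Fix a minimal prime ideal $P$ of $B$. We claim that, for each $t$, there exists $b\in B\setminus P$ with
\begin{equation}\label{descent}
\phi(bx^n)\in W_{n-1}+(W_n\cap E_t).
\end{equation}
For $t=m^2$ take $b=1$. Suppose that $t\geq1$, that $b\notin P$ and that $\phi(bx^n)\in W_{n-1}+w$, where $w\in W_n\cap E_t$. Let $c\in F$ be the entry of $w$ in the $t$th position $(i,j)$. If $c=0$ then the same $b$ serves for $t-1$.

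If $c\neq0$ then $W_{n-1,t}\neq0$ by \eqref{stable}. By (M1) and (M2), $L_1:=W_{n-1,t}\cap\oB$ is a non-zero ideal of $\oB$. Choose a non-zero ideal $L_2$ with $L_2c\subseteq\oB$. Then $L_1L_2c\subseteq W_{n-1,t}$. The ideal
\[K=\{k\in B:\sigma^i(k)+Q\in L_1L_2\}\]
strictly contains the prime $\sigma^{-i}(Q)$, so $K\not\subseteq P$ by the minimality of $P$. Hence $kb\notin P$ for some $k\in K$. Now $\phi(k)w\in W_{n-1}+E_{t-1}$ and, as $\phi(k)w\in W_n$, it lies in $W_{n-1}+(W_n\cap E_{t-1})$. Thus $kb$ serves for $t-1$, and the claim follows.

When $t=0$, \eqref{descent} says that $\ker\phi$ contains a polynomial of degree $n$ with leading coefficient $b\neq0$.
\end{proof}

Turning to sufficiency, we begin with the ideals of $S$ that meet $B$. Note that if (S1) holds, $L$ is a non-zero ideal of $B$ and $Q$ is a proper ideal then, by considering constant terms,
\begin{equation}\label{faithful}
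x^nL\not\subseteq QS\quad\text{for some }n\geq0.
\end{equation}
Also, if (S2) holds, $I$ is an ideal of $S$ and $Q$ is prime then Lemma~\ref{equiv}, applied to $(I+QS)/QS$, gives
\begin{equation}\label{closed}
(I+QS)\cap B=Q\ \Longrightarrow\ I\subseteq QS.
\end{equation}

\begin{lemma}\label{meets}
Suppose that \textup{(S1)} and \textup{(S2)} hold and let $L$ be a non-zero ideal of $B$. Then
\begin{enumerate}
\item $SLS=S$;
\item $\rann(L)$ is contained in every prime ideal of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that $I:=SLS$ is proper. By Zorn's Lemma there is an ideal $Q$ of $B$ maximal such that $I+QS\neq S$. If $Q_1$ and $Q_2$ are ideals strictly containing $Q$ then
\[S=I+Q_1S=I+Q_1(I+Q_2S)=I+Q_1Q_2S.\]
Hence $Q$ is prime. The ideal $Q'=(I+QS)\cap B$ contains $Q$ and satisfies $I+Q'S=I+QS$, so $Q'=Q$. By \eqref{closed}, $I\subseteq QS$, contrary to \eqref{faithful}.

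(ii) Let $Q$ be prime. The image of $SL$ in $V(Q)$ is a non-zero subbimodule by \eqref{faithful}. By Lemma~\ref{equiv} it contains a non-zero ideal of $B/Q$. That ideal is annihilated on the right by $\rann(L)$, so $\rann(L)\subseteq Q$.
\end{proof}

The next lemma says that every non-zero ideal comes close to containing a non-zero annihilator. It is our substitute for a chain condition. It was suggested by the quasi-Frobenius property of Artinian $H$-semiprime module algebras \cite{SVO}, but does not depend on that result.

\begin{lemma}\label{ann}
Suppose that \textup{(S1)} holds and let $L$ be a non-zero ideal of $B$. There are ideals $P$, $C$ and $D$ of $B$ such that
\[C=\rann(P)\neq0,\qquad\rann(D)=0,\qquad DC\subseteq L.\]
\end{lemma}
\begin{proof}
Let $D_n=\sum_{i=0}^nB\delta^i(L)B$ and $D_{-1}=0$. By (S1), $D_n=B$ for large $n$, so there is a least $n\geq0$ with $\rann(D_n)=0$. Let $C'=\rann(D_{n-1})\neq0$.

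Put $\partial=-\sigma^{-1}\delta$. If $ab=0$ then $\delta(a)b=-\sigma(a)\delta(b)=\sigma(a\partial(b))$. For $l\in L$ and $c\in C'$, let $t_{i,j}=\delta^i(l)\partial^j(c)$. Thus
\[t_{i,j}=0\ \Longrightarrow\ t_{i+1,j}=\sigma(t_{i,j+1}).\]
As $t_{i,0}=0$ for $i<n$, induction on $j$ shows that $t_{i,j}=0$ whenever $i+j<n$. It follows that $\delta^n(l)c=t_{n,0}=\sigma^n(t_{0,n})\in\sigma^n(L)$. Hence $D_nC'\subseteq\sigma^n(L)$. Take $P$, $C$ and $D$ to be the images of $D_{n-1}$, $C'$ and $D_n$ under $\sigma^{-n}$.
\end{proof}

\begin{lemma}\label{nilp}
Suppose that \textup{(S1)} and \textup{(S2)} hold and that $I$ is a non-zero proper ideal of $S$. Let $m$ be the least degree of a non-zero element of $I$. Then $m\geq1$ and the following hold.
\begin{enumerate}
\item For each nilpotent ideal $J$ of $B$, there are ideals $C\neq0$ and $D$ of $B$ with $CJ=0$, $\rann(D)=0$ and
\begin{equation}\label{reduce}
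DCx^m\subseteq CS_{m-1}+I.
\end{equation}
\item The prime radical $N$ of $B$ satisfies $N^m=0$ and is a prime ideal.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{meets}(i), $I\cap B=0$, so $m\geq1$.

(i) Let $L$ be the non-zero ideal of $B$ formed by the coefficients of $x^m$ in the elements of $I\cap S_m$. Choose $s\geq0$ with $LJ^s\neq0=LJ^{s+1}$, and apply Lemma~\ref{ann} to $LJ^s$. Then $DCJ=0$, so $CJ=0$. Let $a\in DC$. As $a\in L$, there exists $u\in I$ with $u-ax^m\in S_{m-1}$. As $a\in C=\rann(P)$, we have $Pu\subseteq I\cap S_{m-1}=0$. Every coefficient of $u$ therefore lies in $C$, which gives \eqref{reduce}.

(ii) Let $K$ be a nilpotent ideal of $B$. We first show that $K^m=0$. Apply (i) to the nilpotent ideal $J=\sum_{j=0}^{m-1}\sigma^j(K)$. For $0\leq j<m$ we have $C\sigma^j(K)=0$, and so $CS_jK\subseteq CS_{j-1}$. Hence
\[CS_{m-1}K^m=0.\]
By \eqref{reduce}, $DCS_j\subseteq CS_{j-1}+I$ for all $j\geq m$. Hence
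\[D^kCS_{m-1+k}\subseteq CS_{m-1}+I\quad\text{for all }k\geq1.\]
If $K^m\neq0$ then, by Lemma~\ref{meets}(i), $1\in S_{m-1+k}K^mS$ for some $k\geq1$. In that case
\[D^kC\subseteq D^kCS_{m-1+k}K^mS\subseteq(CS_{m-1}+I)K^mS\subseteq I.\]
Thus $D^kC\subseteq I\cap B=0$, which is impossible as $\rann(D)=0$ and $C\neq0$. So $K^m=0$.

Let $N$ be the sum of all the nilpotent ideals of $B$. Any $m$ elements of $N$ lie in a single nilpotent ideal, so $N^m=0$. Consequently $B/N$ is semiprime and $N$ is the prime radical. Let $K_1$ and $K_2$ be ideals not contained in $N$. By Lemma~\ref{meets}(ii), right multiplication by either of them takes non-zero ideals to non-zero ideals. Therefore $(K_1K_2)^m\neq0$, so $K_1K_2\not\subseteq N$ and $N$ is prime.
\end{proof}

We can now prove the criterion.

\begin{theorem}\label{main}
Let $B$ be a non-zero ring, let $\sigma$ be an automorphism of $B$ and let $\delta$ be a $\sigma$-derivation of $B$. Then $B[x;\sigma,\delta]$ is simple if and only if
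\begin{enumerate}
\item $\sum_{n\geq0}B\delta^n(L)B=B$ for every non-zero ideal $L$ of $B$;
\item $\delta$ is not quasi-algebraic modulo any prime ideal of $B$.
\end{enumerate}
\end{theorem}
\begin{proof}
The conditions are necessary by Lemmas~\ref{nec1} and \ref{nec2}. Suppose that they hold and that $I$ is a non-zero proper ideal of $S$. Let $m$ and $N$ be as in Lemma~\ref{nilp}. As $N$ is nilpotent, its left annihilator $N'$ is a non-zero ideal. If $b\in(I+NS)\cap B$ then $N'b\subseteq I\cap B=0$, so $b\in N$ by Lemma~\ref{meets}(ii). Since $N$ is prime, \eqref{closed} gives
\[I\subseteq NS.\]
We shall obtain a contradiction by finding an element of $I$ outside $NS$.

Let $C$ and $D$ be given by Lemma~\ref{nilp}(i) with $J=0$. By \eqref{faithful} there is a least $n\geq0$ with $x^nC\not\subseteq NS$. Let $k$ be the greatest degree of an element of the image of $x^nC$ in $V(N)$. For $c\in C$, let $\lambda(c)\in B/N$ be the coefficient of $x^k$ in the image of $x^nc$. Then $\lambda(C)\neq0$. As $S_{n-1}C\subseteq NS$, we have
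\[\lambda(dc)=\sigma^n(d)\lambda(c)\quad\text{for all }d\in B,\ c\in C.\]
Now $D\not\subseteq N$, because $\rann(D)=0\neq\rann(N)$, and $\sigma(N)=N$. As $N$ is prime, it follows that $\lambda(a)\neq0$ for some $a\in DC$. By \eqref{reduce}, $I$ contains an element $u=ax^m+\sum_{i<m}c_ix^i$ with each $c_i\in C$. Modulo $NS$, each $x^nc_ix^i$ has degree less than $k+m$. So the coefficient of $x^{k+m}$ in the image of $x^nu$ is $\lambda(a)\neq0$. Thus $x^nu\in I\setminus NS$, as required.
\end{proof}

\begin{cor}\label{prime}
If $B[x;\sigma,\delta]$ is simple and $B$ is semiprime then $B$ is prime.
\end{cor}
\begin{proof}
By Lemma~\ref{meets}(ii), $\rann(L)=0$ for every non-zero ideal $L$.
\end{proof}

Condition (S2) can often be checked using identities of first order only. For $m\geq1$, let $\Delta_m$ be the $\sigma$-derivation $\sum_{i=0}^{m-1}\sigma^i\delta\sigma^{-i}$. When $B$ is simple, part (i) below can be found in \cite{AM}.

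\begin{cor}\label{first}
\textup{(i)} If \textup{(S1)} holds and no $\Delta_m$ is inner modulo a prime ideal of $B$ then $S$ is simple.

\textup{(ii)} Let $B$ be an algebra over a field $\K$. Suppose that $\sigma\delta=q\delta\sigma$, where $q\in\K$ and $1+q+\dots+q^{m-1}\neq0$ for all $m\geq1$. Then $S$ is simple if and only if \textup{(S1)} holds and $\delta$ is not inner modulo any prime ideal of $B$.
\end{cor}
\begin{proof}
Let $p=x^m+cx^{m-1}+\dots$ be semi-invariant in $\hV(Q)$. Comparing the coefficients of $x^{m-1}$ in $p\,\sigma^{1-m}(b)=\sigma(b)p$ gives $\Delta_m(b)=\sigma(b)c-cb$. So (i) follows from Lemma~\ref{equiv} and Theorem~\ref{main}. In (ii), $\Delta_m=(1+q+\dots+q^{m-1})\delta$, so sufficiency follows from (i) and necessity from Theorem~\ref{main}.
\end{proof}

\begin{rmk}
If $B$ is simple then (S1) is automatic, $0$ is the only prime and $F=B$, so Theorem~\ref{main} reduces to the known criterion for simple coefficient rings. If $\sigma=\id$ and $B$ is a $\Q$-algebra then (S1) says that $B$ is $\delta$-simple. In that case, if $\delta(b)=bc-cb$ modulo $Q$ then $\delta(Q)\subseteq Q$, so $Q=0$. Moreover $\{a\in B:ac\in B\}$ is a non-zero $\delta$-invariant ideal, so $c\in B$. Thus Corollary~\ref{first}(ii) reduces to the classical theorem.
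\end{rmk}

\section{Ambiskew and diskew polynomial rings}
\begin{defn}
Let $\alpha$ and $\beta$ be unital endomorphisms of a non-zero ring $A$, and let $\rho,v\in A$ satisfy
\begin{equation}\label{data}
\beta\alpha(a)\rho=\rho\,\alpha\beta(a)\quad\text{and}\quad\beta\alpha(a)v=va\quad\text{for all }a\in A.
\end{equation}
Let $B=A[y;\alpha]$. Let $\sigma$ be the endomorphism of $B$ extending $\beta$ with $\sigma(y)=\rho y$, and let $\delta$ be the $\sigma$-derivation with $\delta(A)=0$ and $\delta(y)=v$. Following Bavula \cite{Bav}, we call $R=B[x;\sigma,\delta]$ a \emph{diskew polynomial ring}. Its defining relations over $A$ are
\[ya=\alpha(a)y,\quad xa=\beta(a)x,\quad xy=\rho yx+v.\]
The ambiskew polynomial rings of \cite{JW} are of this form. Put $\rho_0=1$,
\[\rho_l=\rho\,\alpha(\rho)\cdots\alpha^{l-1}(\rho)\quad\text{and}\quad v^{(m)}=\sum_{l=0}^{m-1}\rho_l\alpha^l(v).\]
By induction,
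\begin{equation}\label{xym}
xy^m=\rho_my^mx+v^{(m)}y^{m-1}\quad\text{for all }m\geq1.
\end{equation}
\end{defn}

Recall that $A$ is \emph{directly finite} if $ab=1$ implies $ba=1$.

\begin{lemma}\label{auto}
Suppose that $\alpha\beta$ is surjective or that $A$ is directly finite. If $R$ is simple then $v$ is a unit and $\alpha$ and $\beta$ are automorphisms.
\end{lemma}
\begin{proof}
By \eqref{data}, $Av$ is an ideal. There is a surjection $R\to A/Av$ killing $x$ and $y$, so $Av=A$. If $\alpha(a)=0$ then $va=0$, so $\alpha$ is injective. Let $K=\ker\beta$. As $xK=0$, we have $RKR=\sum_jBKBx^j$, and the coefficient of $y^0x^0$ in any element of this ideal lies in $K$. The ideal is therefore proper and $K=0$.

If $\alpha\beta$ is surjective then $\alpha$ and $\beta$ are bijective, so $vA=Av=A$. If $A$ is directly finite then $v$ is a unit and $\beta\alpha$ is inner, so $\beta$, and hence $\alpha$, is bijective.
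\end{proof}

\begin{notn}\label{normal}
Suppose that $v$ is a unit and that $\alpha$ and $\beta$ are automorphisms. Replacing $x$ by $v^{-1}x$ replaces $\beta$ by $\alpha^{-1}$, $v$ by $1$, $v^{(m)}$ by $v^{-1}v^{(m)}$, and $\rho$ by
\[r:=v^{-1}\rho\,\alpha(v),\]
which is central by \eqref{data}. We say that $R$ is \emph{normalized} if $\beta=\alpha^{-1}$ and $v=1$, so that $\rho=r$. In that case, by induction,
\begin{equation}\label{xmy}
x^my=\sigma^m(y)x^m+\alpha^{1-m}(v^{(m)})x^{m-1}.
\end{equation}

By a \emph{splitting sequence of degree} $m\geq1$ we mean a sequence of central elements $z_0,\dots,z_m$ of $A$ such that $z_m=1$ and
\begin{equation}\label{split}
\sum_{i=j}^m\binom ij\alpha^{-1}(z_i)=r^{m-j}z_j\quad\text{for }0\leq j<m.
\end{equation}
When $\rho$ is a unit, these correspond to the normal polynomials in $yx$ that occur in \cite{JW} and \cite[Theorem 1.3]{Bav}.

The ring $A$ is $\alpha$-\emph{simple} if it has no non-zero proper ideal $J$ with $\alpha(J)\subseteq J$. Passing to $\bigcup_n\alpha^{-n}(J)$ shows that it is equivalent to exclude those with $\alpha(J)=J$. So $\alpha$-simplicity and $\alpha^{-1}$-simplicity coincide.
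\end{notn}

\begin{lemma}\label{trace}
Suppose that $\alpha$ is an automorphism and that $A$ is $\alpha$-simple. Let $Q$ be a prime ideal of $B=A[y;\alpha]$ with $y\notin Q$. Then $y$ is a unit of $F$, and there is an $A$-bimodule homomorphism $\tau:F\to A$ such that $\tau(1)=1$ and $\tau(y^{-1}cy)=\alpha^{-1}(\tau(c))$ for all $c\in F$.
\end{lemma}
\begin{proof}
The first assertion holds because $y$ is normal. Let $\mathcal G$ be the multiplicatively closed set of monic $g\in B$ such that $gy=yg$ and $ga=\alpha^{\deg g}(a)g$ for all $a\in A$. Such elements are normal in $B$. Their non-zero coefficients are normal in $A$ and fixed by $\alpha$, and hence are units.

For a non-zero ideal $L$ of $B$, let $L^*=\{f\in B:y^kfy^k\in L\text{ for some }k\geq0\}$. This is an ideal, invariant under the coefficientwise action of $\alpha$. By $\alpha$-simplicity, one of its non-zero elements of least degree, $g$ say, is monic. Minimality of the degree gives $g\in\mathcal G$ and $L^*=Bg$. Also $y^{2k}g\in L\cap\mathcal G$ for some $k$.

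Suppose that $Q=0$. By (M1) and the last paragraph, $F$ is the ring of fractions $\mathcal G^{-1}B$. The elements of $\mathcal G$ are units in the skew Laurent series ring $A((y;\alpha))$, so $F$ embeds in that ring. Let $\tau$ be the coefficient of $y^0$.

Suppose that $Q\neq0$. As $y$ is regular modulo $Q$, we have $Q=Q^*=Bg$, where $g\in\mathcal G$ has non-zero constant term. So $y$ is a unit modulo $Q$, and any ideal $L\supsetneq Q$ satisfies $L=L^*=Bg'$ with $g'\in\mathcal G\setminus Q$. Write $g=hg'$. As $g'$ is normal and $Q$ is prime, $h\in Q$, which forces $g'=1$. Thus $B/Q$ is simple and $F=B/Q=\bigoplus_{0\leq i<\deg g}Ay^i$. Again let $\tau$ be the coefficient of $y^0$.
\end{proof}

The next result is known \cite{JW,Bav}. We derive it from Theorem~\ref{main} in order to show how the conditions match.

\begin{prop}\label{unit}
Suppose that $R$ is normalized, that $\rho$ is a unit, that $A$ is $\alpha$-simple, that each $v^{(m)}$ is a unit and that there is no splitting sequence. Then $R$ is simple.
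\end{prop}
\begin{proof}
Here $\sigma$ is an automorphism of $B$. Let $L$ be a non-zero ideal of $B$ and let $f\in L$ have leading term $ay^n\neq0$. By \eqref{xym}, $\delta(ay^i)=\alpha^{-1}(a)v^{(i)}y^{i-1}$ for $i\geq1$. So $\delta^{n+j}(fy^j)$ is a unit multiple of $\alpha^{-n-j}(a)$ for all $j\geq0$. These elements generate $A$ as an ideal, so (S1) holds.

Let $Q$ be a prime ideal of $B$ and suppose that $p\in\hV(Q)$ is monic and semi-invariant of degree $m\geq1$. If $y\in Q$ then $py=\sigma^m(y)p=0$. But, by \eqref{xmy}, the coefficient of $x^{m-1}$ in $py$ is the unit $\alpha^{1-m}(v^{(m)})$. Hence $y\notin Q$.

Let $w=yx$. Then $w$ commutes with $A$ and $wy=y(\rho w+1)$. The leading coefficient of $w^i$ is a unit in $F$, so the powers of $w$ form an $F$-basis of $\hV(Q)$. Thus $Fp=Ff$, where $f=\sum_{i=0}^mf_iw^i$, $f_i\in F$ and $f_m=1$. As $fB\subseteq Ff$, the coefficients of $w^m$ show that $fa=af$ for $a\in A$ and that $fy=y\rho^mf$. So each $f_i$ commutes with $A$ and
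\[\sum_{i=j}^m\binom ij(y^{-1}f_iy)\rho^j=\rho^mf_j\quad\text{for }0\leq j<m.\]
With $\tau$ as in Lemma~\ref{trace}, the elements $\tau(f_i)$ form a splitting sequence, a contradiction. Hence (S2) holds and $R$ is simple by Theorem~\ref{main}.
\end{proof}

\begin{lemma}\label{zerodiv}
Suppose that $R$ is normalized and that $A$ is $\alpha$-simple. If $\rho$ is not regular then there is a splitting sequence of degree $1$.
\end{lemma}
\begin{proof}
Let $J\neq0$ be the annihilator of $\rho$. Then $\sum_{i=0}^{n-1}\alpha^i(J)=A$ for some $n$, so $\rho_n=0$. Hence $u=v^{(n)}$ satisfies $u-\rho\alpha(u)=1-\rho_n=1$. Take $z_0=-\alpha(u)$.
\end{proof}

\begin{theorem}\label{diskew}
Let $R$ be a diskew polynomial ring, with $\rho$ arbitrary. Suppose that $\alpha\beta$ is surjective or that $A$ is directly finite. Then $R$ is simple if and only if
\begin{enumerate}
\item $\alpha$ and $\beta$ are automorphisms and $A$ is $\alpha$-simple;
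\item $v^{(m)}$ is a unit of $A$ for all $m\geq1$;
\item there is no splitting sequence.
\end{enumerate}
If $A$ is a $\Q$-algebra then \textup{(iii)} can be replaced by the condition that there is no $u\in A$ with $v=u-\rho\alpha(u)$ and $ua=\beta\alpha(a)u$ for all $a\in A$.
\end{theorem}
\begin{proof}
By Lemma~\ref{auto} and Notation~\ref{normal}, we may assume, until the last paragraph, that $R$ is normalized.

Suppose that $R$ is simple. If $J$ is an ideal of $A$ with $\alpha(J)=J$ then $JR$ is an ideal of $R$, so (i) holds. Suppose that $v^{(m)}$ is not a unit and let $J=\alpha^{1-m}(v^{(m)})A$. Identify $B$ with the left module $R/Rx$, on which $x$ acts as $\delta$. By \eqref{xym}, $BJ+By^m$ is a proper submodule. The factor module is annihilated by $y^m$, which is impossible. So (ii) holds.

Suppose that $z_0,\dots,z_m$ is a splitting sequence, and let $f=\sum z_it^i\in A[t]$. By Lemma~\ref{zerodiv}, we may assume that $m=1$ or that $\rho$ is regular. The coefficient of $y^mx^m$ in $f(yx)$ is a product of elements $\alpha^i(\rho)$, empty if $m=1$, so $f(yx)\neq0$. Let $\theta$ be the endomorphism of $A[t]$ extending $\alpha^{-1}$ with $\theta(t)=\rho t+1$. By \eqref{split}, $\theta(f)=\rho^mf$, so $\theta$ acts on the non-zero ring $A[t]/(f)$. The direct limit $T$ of this ring under $\theta$ is non-zero, and $\theta$ induces an automorphism of $T$. There is a homomorphism $R\to T[Y^{\pm1};\theta^{-1}]$, extending the natural map on $A$, with $y\mapsto Y$ and $x\mapsto Y^{-1}t$. It kills $f(yx)$, a contradiction. So (iii) holds.

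Conversely, suppose that (i), (ii) and (iii) hold. By Lemma~\ref{zerodiv}, $\rho$ is regular. Let $\Omega$ be the multiplicatively closed set generated by the central elements $\alpha^i(\rho)$, $i\in\Z$. Let $A'=A\Omega^{-1}$, which is $\alpha$-simple, and let $R'\supseteq R$ be the corresponding diskew polynomial ring over $A'$.

Suppose that $z_0,\dots,z_m$ is a splitting sequence in $A'$, and consider the non-zero ideal $J=\{a\in A:az_j\in A\text{ for all }j\}$. Downward induction in \eqref{split} shows that $\alpha^{-1}(z_j)\in\sum_iAz_i$ for each $j$. So, for $a\in J$, we have $a\alpha^{-1}(z_j)\in A$ and hence $\alpha(a)z_j\in A$. Thus $\alpha(J)\subseteq J$, whence $J=A$ and each $z_j\in A$, contrary to (iii). By Proposition~\ref{unit}, $R'$ is simple.

Let $I$ be a non-zero ideal of $R$. Clearing denominators on both sides in $1\in R'IR'$ shows that $I$ meets $\Omega$. So $K:=I\cap A\neq0$, and $\sum_{i=0}^n\alpha^i(K)=A$ for some $n$. As $\alpha^i(K)y^n=y^iKy^{n-i}\subseteq I$, it follows that $y^n\in I$. By \eqref{xym} and (ii), $y^{n-1},\dots,y,1\in I$. Thus $R$ is simple.

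Finally, let $A$ be a $\Q$-algebra. If $z_0,\dots,z_m$ is a splitting sequence then, by \eqref{split} with $j=m-1$, so is $z_{m-1}/m,\,1$. The substitution $u=-v\alpha^{-1}(z_0)$ gives a bijection between the splitting sequences of degree $1$ and the elements $u$ in the statement.
\end{proof}

\section{Examples}

\begin{example}[{\bf A parameter that is not a unit}]
Let $A$ be the subring of $\Q(t)$ consisting of the functions with no pole at an integer, and let $\alpha(t)=t+1$. A non-zero element of $A$ lies in only finitely many of the maximal ideals $(t-n)A$, $n\in\Z$, so $A$ is $\alpha$-simple. Let $R$ be the diskew polynomial ring over $A$ with
\[yt=(t+1)y,\quad xt=(t-1)x,\quad xy-2t\,yx=1.\]
Each $v^{(m)}$ lies in $1+2\Z[t]$, so it has no integer root and is a unit. Suppose that $u(t)-2t\,u(t+1)=1$. If $u$ had a complex pole at $c$ it would have one at $c+1$, so $u$ is a polynomial. That is impossible by degrees. By Theorem~\ref{diskew}, $R$ is simple, although $\rho=2t$ is not a unit.
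\end{example}

\begin{example}[{\bf Coefficient rings that are not semiprime}]
Let $n\geq2$ and let $\K$ be a field of characteristic $0$ with a primitive $n$th root of unity $q$. Let $K=\K(t)$ and $B=K[y]/(y^n)$. Let $\sigma$ be the $K$-automorphism with $\sigma(y)=qy$. There is a $\sigma$-derivation given, for $a\in K$ and $1\leq j<n$, by
\[\delta(a)=\frac{da}{dt}\,y^{n-1},\qquad\delta(ay^j)=(1+q+\dots+q^{j-1})ay^{j-1}.\]
Every non-zero ideal contains $y^{n-1}$, and $\delta^{n-1}(y^{n-1})$ is a unit, so (S1) holds.

The only prime is $Q=yB$, for which $F=K$ and the right hand side of \eqref{qa} vanishes. For $0\leq j<n$, the image of $\delta^i(ay^j)$ in $K$ is a non-zero scalar multiple of $d^ka/dt^k$ if $i=j+kn$, and is $0$ otherwise. Taking $j\equiv m\bmod n$ in \eqref{qa} would give a non-trivial linear differential equation satisfied by every $a\in K$. So (S2) holds and $B[x;\sigma,\delta]$ is simple.

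Here $B$ is commutative and $\sigma\neq\id$, which cannot happen over a domain \cite[Theorem 4.4]{ORS}. Also $\sigma\delta=q^{-1}\delta\sigma$, so $\Delta_n=0$. Thus the sufficient condition in Corollary~\ref{first}(i) is not necessary, even in characteristic $0$.
\end{example}

\begin{example}[{\bf Condition (S1) and invariant ideals}]
Let $\K$ be a field of characteristic $p>0$. Let $A$ be the direct product of $p$ copies of $\K$, permuted cyclically by $\alpha$. Let $B=\bigoplus_{n\geq0}Ay_n$, where $y_0=1$,
\[y_na=\alpha^n(a)y_n\quad\text{and}\quad y_iy_j=\binom{i+j}iy_{i+j}.\]
With $y_{-1}=0$, the formulas $\sigma(ay_n)=\alpha^{-1}(a)y_n$ and $\delta(ay_n)=\alpha^{-1}(a)y_{n-1}$ define an automorphism and a $\sigma$-derivation, which commute. A non-zero $\delta$-invariant ideal has non-zero intersection with $A$, so no non-zero proper ideal is invariant under both $\sigma$ and $\delta$.

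For $n\geq1$, $y_n$ is normal and $y_n^p=0$, so every prime contains $N=\bigoplus_{n\geq1}Ay_n$. Putting $b=y_m$ in \eqref{qa} gives $1=0$, so (S2) holds. Now let $e$ be a primitive idempotent of $A$ and let $L=Bey_1B$. This ideal is spanned by the elements
\[(j+1)\binom{i+j+1}i\alpha^i(e)y_{i+j+1},\qquad i,j\geq0.\]
Modulo $N$, every power of $\delta$ sends such an element to a scalar multiple of $(j+1)\alpha^{-j-1}(e)$, which lies in $(1-e)A$. So each $\delta^n(L)$ is contained in the proper ideal $(1-e)A+N$, and $B[x;\sigma,\delta]$ is not simple. Hence (S1) cannot be replaced in Theorem~\ref{main} by the absence of ideals invariant under $\sigma$ and $\delta$.
\end{example}

The last two examples use the Leavitt algebra $\mathcal L_\K$, generated over a field $\K$ by $s_1,s_2,s_1^*,s_2^*$ subject to
\[s_i^*s_j=\varepsilon_{ij},\qquad s_1s_1^*+s_2s_2^*=1,\]
where $\varepsilon_{ij}$ is the Kronecker symbol. It is simple \cite{Lea} and, as is well known, has centre $\K$. Its canonical endomorphism $\psi(b)=s_1bs_1^*+s_2bs_2^*$ is injective and satisfies $\psi(b)s_i=s_ib$.

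\begin{example}[{\bf Injective endomorphisms}]
Let $\K=\Q(t)$, $B=\mathcal L_\K$ and $\sigma=\psi$. Let $d$ be the derivation of $B$ that extends $d/dt$ and kills the four generators. Then $\delta(b)=s_1d(b)$ defines a $\sigma$-derivation, with $\delta^i(b)=s_1^id^i(b)$. As $B$ is simple, (S1) holds and $0$ is the only prime. Substituting $b=t,t^2,\dots,t^m$ in turn in \eqref{qa} would give $s_1^m=0$, so (S2) holds. But the non-zero element $s_2^*x$ annihilates the module $S/Sx$, so $S$ is not simple. Thus Theorem~\ref{main} fails for injective endomorphisms, even over a simple ring.
\end{example}

\begin{example}[{\bf A simple diskew polynomial ring in which $v$ is not a unit}]
Let $\K=\Q(q)$, with $q$ an indeterminate. Let $W$ be the $\K$-algebra generated by $x_1,x_2,y_1,y_2$ subject to the $q$-commutation relations of \cite{BS},
\[x_iy_j=qy_jx_i+\varepsilon_{ij}.\]
These rewriting rules have no overlaps, so $W=Y\otimes X$, where $Y=\bigoplus Y_n$ and $X=\bigoplus X_n$ are the free algebras on the $y_i$ and the $x_i$, graded by length. Grade $W$ by $\deg y_i=1$ and $\deg x_i=-1$. We claim that every non-zero graded ideal $I$ of $W$ contains $1$.

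For $g\in Y_n$ and $h\in X_n$, put
\[\partial_i(g)=x_ig-q^ngx_i\in Y_{n-1},\qquad\partial_i'(h)=hy_i-q^ny_ih\in X_{n-1}.\]
For $n\geq1$, the maps $(\partial_1,\partial_2)$ and $(\partial_1',\partial_2')$ are injective. Indeed they are given by square matrices over $\Q[q]$ that are invertible at $q=0$. In particular the claim holds if $I\cap Y\neq0$.

Suppose that $I\cap Y=0$. Choose a non-zero homogeneous element $f=f_0+f_1+\dots$ of $I$, with $f_j\in Y_{a-j}X_{b-j}$ and $f_0\neq0$, such that $b\geq1$ is minimal. Write $f_0=\sum g_\nu x_\nu$, where $x_\nu$ runs through the monomials in $X_b$. Subject to the minimality of $b$, choose $f$ with as few non-zero $g_\nu$ as possible, and let $g$ be one of them. Minimality gives
\begin{equation}\label{fug}
fug=q^{b(n+a)}guf\quad\text{for all }n\geq0,\ u\in Y_n.
\end{equation}
Taking $u=1$ shows that $g_\nu g=gg_\nu$, so $g_\nu\in\K g$ and $f_0=gh$ with $0\neq h\in X_b$.

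Write $f_1=\sum g'_\mu x_\mu$ and compare the components of \eqref{fug} in $YX_{b-1}$. With $u=y_i$ we find that $g'_\mu y_ig\in gY$, so $g'_\mu y_i\in\K g$ for $i=1,2$. This forces $g'_\mu=0$, so $f_1=0$. The same comparison now shows that $hg$ and $hy_ig$ have zero component in $YX_{b-1}$. As $hy_ig=q^by_ihg+\partial_i'(h)g$, it follows that $\partial'_i(h)=0$ for $i=1,2$. This contradiction proves the claim.

Let $C$ be the first Weyl algebra over $\K$ and let $\theta$ be a $\K$-automorphism of $C$ of infinite order. Make $R_0=C\otimes_\K W$ into a ring by setting $fc=\theta^{\deg f}(c)f$ for $c\in C$ and homogeneous $f\in W$. In a non-zero ideal of $R_0$, take a non-zero element $\sum c_jf_j$ involving as few members $f_j$ of a homogeneous basis of $W$ as possible. As $C$ is simple, we can assume that $c_1=1$. Minimality gives
\[c_j\theta^{\deg f_j}(c)=\theta^{\deg f_1}(c)c_j\quad\text{for all }c\in C.\]
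So each $c_j$ is normal, hence a unit, hence a scalar, and $\deg f_j=\deg f_1$. By the claim, $R_0$ is simple. Therefore $R=\mathcal L_\K\otimes_\K R_0$ is simple.

In $R$, let $A=\mathcal L_\K\otimes C$, $y=s_1y_1+s_2y_2$ and $x=s_1x_1+s_2x_2$. For each $n$, right multiplication by the $2^n$ monomials of length $n$ in $s_1,s_2$ gives an isomorphism $A\to A^{2^n}$ of left modules. It follows that the elements $y^ix^j$ form a left $A$-basis of $R$. So $R$ is the diskew polynomial ring with
\[\alpha=\psi\otimes\theta,\quad\beta=\psi\otimes\theta^{-1},\quad\rho=q\sum_{i,j}s_is_js_i^*s_j^*,\quad v=s_1^2+s_2^2.\]
Here $\rho^2=q^2$, so $\rho$ is a unit, but $s_2^*s_1^*v=0$, so $v$ is not. Thus the conclusion of Theorem~\ref{diskew} can fail when neither of its alternative hypotheses is imposed.
\end{example}

\begin{thebibliography}{99}
\bibitem{AM} Y. Ait Mohamed, \emph{Group-graded Ore extensions and graded simplicity}, arXiv:2609.38131.
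\bibitem{Bav} V. V. Bavula, \emph{Generalized Weyl algebras and diskew polynomial rings}, arXiv:1612.08941.
\bibitem{BS} M. Bo\.zejko and R. Speicher, \emph{An example of a generalized Brownian motion}, Comm. Math. Phys. \textbf{137} (1991), 519--531.
\bibitem{Cim} J. Cimpri\v c, \emph{Jacobson ascent for Ore extensions}, arXiv:2612.49449.
\bibitem{CF} J. Cozzens and C. Faith, \emph{Simple Noetherian Rings}, Cambridge University Press, 1975.
\bibitem{GL} K. R. Goodearl and E. S. Letzter, \emph{Prime ideals in skew and $q$-skew polynomial rings}, Mem. Amer. Math. Soc. \textbf{109} (1994), no. 521.
\bibitem{GW} K. R. Goodearl and R. B. Warfield, Jr., \emph{An Introduction to Noncommutative Noetherian Rings}, second edition, Cambridge University Press, 2004.
\bibitem{JW} D. A. Jordan and I. E. Wells, \emph{Simple ambiskew polynomial rings}, J. Algebra \textbf{382} (2013), 46--70; arXiv:1301.5560.
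\bibitem{LLLM} T. Y. Lam, K. H. Leung, A. Leroy and J. Matczuk, \emph{Invariant and semi-invariant polynomials in skew polynomial rings}, Israel Math. Conf. Proc. \textbf{1} (1989), 247--261.
\bibitem{Lea} W. G. Leavitt, \emph{The module type of homomorphic images}, Duke Math. J. \textbf{32} (1965), 305--311.
\bibitem{LM} A. Leroy and J. Matczuk, \emph{The extended centroid and X-inner automorphisms of Ore extensions}, J. Algebra \textbf{145} (1992), 143--177.
\bibitem{ORS} J. \"Oinert, J. Richter and S. D. Silvestrov, \emph{Maximal commutative subrings and simplicity of Ore extensions}, J. Algebra Appl. \textbf{12} (2013), 1250192; arXiv:1111.1292.
\bibitem{Pas} D. S. Passman, \emph{Infinite Crossed Products}, Academic Press, 1989.
\bibitem{SVO} S. Skryabin and F. Van Oystaeyen, \emph{The Goldie theorem for $H$-module algebras}, J. Algebra \textbf{305} (2006), 292--320.
\end{thebibliography}
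\end{document}
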